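\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Whitney's theorem in higher order]{Whitney's approximation theorem in higher order on $\ell_p$ and related Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an even integer and $k\leq p$. For every $C^k$ function $f$ on an open subset of $\ell_p$, and every continuous $\varepsilon>0$, there is an analytic function $g$ with $\|g^{(j)}(x)-f^{(j)}(x)\|<\varepsilon(x)$ for $0\leq j\leq k$. For $k=2$ the same holds on every closed subspace of $L_p$ or of the Schatten class $S_p$. No modulus of continuity is imposed on $f^{(k)}$. Both statements are cases of a general theorem which requires no basis and no unconditional structure.
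\end{abstract}
\maketitle

\section{Introduction}

Whitney \cite{W} proved that a $C^k$ map on an open subset of $\R^n$ can be approximated by an analytic map, together with all its derivatives up to order $k$, to within any positive continuous function. This is known as $C^k$ fine approximation. On infinite dimensional spaces the case $k=0$ goes back to Kurzweil \cite{K}, who settled it for separable spaces with a separating polynomial.

\medskip

The case $k=1$ begins with Moulis \cite{M}, who obtained smooth approximants on $c_0$ and $\ell_p$. Her theorem was extended in \cite{AFGJL} and \cite{HJ}. The first analytic approximants are those of Azagra, Fry and Keener \cite{AFK1}, for bounded Lipschitz functions with uniformly continuous derivative on a separable space with a separating polynomial. Wang \cite{Wa} has recently removed these restrictions on the function. He also allows an arbitrary range space when the domain is complemented in a space with a separating polynomial and an unconditional finite dimensional decomposition.

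\medskip

For higher derivatives, Moulis showed that on Hilbert space a map of class $C^{2k-1}$ has $C^k$ fine approximations of class $C^\infty$. Whitney's theorem asks for no such surplus of smoothness, and whether it holds in order $k$ on spaces with a separating polynomial was asked in \cite[p.~125]{AFK2}. The first order theory rests on smoothing a Lipschitz function while multiplying its Lipschitz constant by a factor independent of the precision. In order $k$ one needs the same control of the $k$-th derivative. The sup-partitions of unity used in \cite{AFK1} and \cite{HJ} do not provide it: they pass through $c_0$, which has no bump function with Lipschitz derivative \cite{We}.

\medskip

We obtain this control from ordinary partitions of unity whose supports have large diameter, but lie close to compact sets. Call a norm \textit{polynomial} if $\|x\|^p$ is a polynomial for some even integer $p$. A space has an equivalent norm of this kind exactly when it has a homogeneous separating polynomial which is convex. Examples are $\ell_p$, $L_p=L_p[0,1]$ and the Schatten class $S_p$, for even $p$. Our main result is the following.

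\begin{theorem}\label{main}
Let $Z$ be a separable Banach space with the approximation property and a polynomial norm. Let $X$ be a closed subspace of $Z$, let $Y$ be a Banach space, and let $k\geq1$. Suppose that either
\begin{enumerate}
\item[(a)] $X=Z$, and every polynomial from $X$ to $Y$ of degree less than $k$ is sequentially weak-to-norm continuous; or
\item[(b)] $k=2$ and $Y=\R$.
\end{enumerate}
Then for every open $U\subset X$, every $C^k$ map $f:U\to Y$ and every continuous $\varepsilon:U\to(0,\infty)$, there is an analytic map $g:U\to Y$ with
\[
\|g^{(j)}(x)-f^{(j)}(x)\|<\varepsilon(x)\qquad(x\in U,\ 0\leq j\leq k).
\]
\end{theorem}

By the Pe\l czy\'nski--Pitt theorem (\cite{P}, see also \cite{AF}), a polynomial of degree $d$ on $\ell_p$, $1<p<\infty$, is sequentially weak-to-norm continuous if it is real valued and $d<p$, or if it takes values in $\ell_q$ and $dq<p$. Hence we have:

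\begin{corollary}
Let $p$ be an even integer. Every $C^k$ map from an open subset of $X$ to $Y$ has $C^k$ fine analytic approximations in each of the following cases.
\begin{enumerate}
\item $X=\ell_p$, $Y=\R$ and $k\leq p$.
\item $X=\ell_p$, $Y=\ell_q$ with $1<q<\infty$, and $(k-1)q<p$.
\item $X$ is any closed subspace of $L_p$ or of $S_p$, $Y=\R$ and $k=2$.
\item $X$ is any separable space with the approximation property and a polynomial norm, $Y$ is arbitrary, and $k=1$.
\end{enumerate}
\end{corollary}

Thus for every $k$ there is an infinite dimensional space on which Whitney's theorem of order $k$ holds for all real functions. To our knowledge no such space was known for any $k\geq3$. In (3) the subspace may fail the approximation property, and (4) dispenses with unconditionality in the first order theory.

\medskip

The proof also gives a higher order form of the Lipschitz approximation theorem of \cite{AFK2}.

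\begin{theorem}\label{lip}
Let $X$, $Y$, $Z$ and $k$ be as in Theorem \ref{main}. There is a constant $C_0$, depending only on $Z$ and $k$, with the following property. If $U\subset X$ is open, $f:U\to Y$ is $C^{k-1}$ with $\Lip(f^{(k-1)})\leq L$, and $\varepsilon:U\to(0,\infty)$ is continuous, then there is an analytic $g:U\to Y$ such that, on $U$,
\[
\|g^{(j)}-f^{(j)}\|<\varepsilon\quad(0\leq j<k),\qquad \|g^{(k)}\|\leq C_0L+\varepsilon .
\]
\end{theorem}

When $p$ is not an even integer, we extend the real valued case of Moulis's theorem to every order in which $\ell_p$ has a smooth bump function.

\begin{theorem}\label{odd}
Let $1<p<\infty$, and let $k,r$ be integers with $1\leq k\leq r<p$. Every real $C^k$ function on an open subset of $\ell_p$ has $C^k$ fine approximations of class $C^r$.
\end{theorem}

The bound on $r$ is optimal unless $p$ is even, since otherwise $\ell_p$ has no $C^r$ bump function for $r\geq p$ \cite{BF}. These theorems do not answer the question of \cite{AFK2} in full. They give no information on orders $k>p$ in $\ell_p$, and so none on orders $k\geq3$ in Hilbert space. The convexity of the separating polynomial is also used in an essential way.

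\medskip

All spaces are real and all polynomials are continuous. We write $B_r(x)$ for an open ball, and $B_r=B_r(0)$. Derivatives are Fr\'echet derivatives, normed as multilinear maps, and
\[
\partial_h^ju(x)=u^{(j)}(x)(h,\dots,h).
\]
By polarization, $\|u^{(j)}(x)\|\leq e^j\sup_{\|h\|\leq1}\|\partial_h^ju(x)\|$. Supports are taken relative to the domain under discussion, and partitions of unity are nonnegative. Complexifications of spaces and of polynomials carry a tilde. A map is \textit{analytic} if it is locally the restriction of a holomorphic map between the complexifications. The letter $C$ denotes constants which depend only on $Z$ and $k$.

Throughout, $P(x)=\|x\|^p$ is the polynomial given by the norm of $Z$. A map $u$ from an open set into a Banach space $W$ is called \textit{elementary} if near each point
\[
u=\Phi(q_1,\dots,q_m),
\]
where $\Phi\in C^\infty(\R^m,W)$ and the $q_i$ are real polynomials of degree at most $p$. This class is closed under locally finite sums, products with real elementary functions, reciprocals of positive functions, and composition with continuous affine maps on the right.

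\section{Main Results}

Lemmas \ref{kappa} and \ref{theta} construct the partitions of unity. Lemma \ref{local} approximates a map near a finite set, with bounds independent of the size of the set. These are combined in Lemma \ref{bounded}, and Lemma \ref{analytic} passes from elementary to analytic maps.

\subsection{The operators $S_n$}

We first record two inequalities for the norm. For $x,h\in Z$, the polynomial
\[
t\mapsto P(x+th)+P(x-th)-2P(x)
\]
is even and convex, and vanishes at $0$. Its maximum modulus on $[-1,1]$ is therefore its value at $1$. Its coefficient of $t^p$ is $2P(h)$, so Chebyshev's bound for the leading coefficient gives
\begin{equation}\label{convex}
P(h)\leq2^{p-2}\bigl(P(x+h)+P(x-h)-2P(x)\bigr).
\end{equation}
In particular $Z$ is uniformly convex, hence reflexive. Next, $\|\cdot\|^2=P^{2/p}$ is $C^1$. Away from the origin its second derivative is bounded, being homogeneous of degree zero and bounded on the unit sphere. Hence for some $M$,
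\begin{equation}\label{smooth}
\|x+h\|^2+\|x-h\|^2-2\|x\|^2\leq M\|h\|^2 .
\end{equation}

Put $\delta=16^{-p}/2$. There are finite rank operators $S_0=0,S_1,S_2,\dots$ on $Z$ such that $S_n\to I$ and $S_n^*\to I$ strongly, and
\begin{equation}\label{S}
\|S_n\|^p\leq1+\delta2^{-n-2},\qquad S_nS_m=S_mS_n=S_n\quad(n<m).
\end{equation}

We recall the standard argument (cf.\ \cite{JRZ}). By Grothendieck's theorem \cite[Theorem 1.e.15]{LT}, some sequence of finite rank contractions converges strongly to $I$. By reflexivity the adjoints converge to $I$ in the weak operator topology. So, given finite dimensional $E\subset Z$ and $F\subset Z^*$, Mazur's theorem provides a finite rank contraction $T$ with $(I-T)|_E$ and $(I-T^*)|_F$ as small as we wish. Fix in advance finite rank projections $\Pi_1,\Pi_2$ with $\Pi_1Z=E$ and $\Pi_2^*Z^*=F$. Then
\[
S=I-(I-\Pi_2)(I-T)(I-\Pi_1)
\]
has finite rank and is as close to $T$ as we wish. Moreover $S=I$ on $E$ and $S^*=I$ on $F$. To obtain $S_n$, let $E$ and $F$ contain the ranges of the earlier operators and of their adjoints, and the first $n$ terms of dense sequences in $Z$ and $Z^*$.

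We write $R_n=I-S_n$. Then $\|S_n\|\leq2$, $\|R_n\|\leq3$, and $R_mR_n=R_m$ for $n<m$.

\subsection{The functions $\kappa_n$}

The idea of applying a cut-off function to the size of the tail of $x$ is due to Moulis \cite{M}. Here we measure the tail by a decreasing sequence of polynomials. Their differences are nonnegative, and this will do the work usually done by unconditionality.

\begin{lemma}\label{kappa}
There are a constant $K$, depending only on $p$ and $k$, and elementary functions $\kappa_n$, $n\geq1$, on $Z$, which form a locally finite partition of unity on $B_1$ and have the following properties.
\begin{enumerate}
\item If $x\in\supp(\kappa_n|_{B_1})$, then $\|R_mx\|\leq1/4$ for all $m>n$.
\item If $\|x\|\leq1/2$, $h\in Z$ and $0\leq j\leq k$, then $\sum_n|\partial_h^j\kappa_n(x)|\leq(K\|h\|)^j$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Define polynomials of degree at most $p$ by
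\[
\rho_n(x)=P(x)-P(S_nx)+\delta2^{-n}\quad(n\geq0),\qquad
\psi_n=\rho_{n-1}-\rho_n\quad(n\geq1).
\]
Let $\|x\|\leq1$. By \eqref{S} we have $P(S_nx)\leq2$ and
\[
P(S_{n-1}x)=P(S_{n-1}S_nx)\leq P(S_nx)+\delta2^{-n}.
\]
Thus $\psi_n(x)\geq0$. Since $\rho_n(x)\to0$, it follows that
\begin{equation}\label{sum}
0\leq\rho_n(x)\leq2,\qquad\sum_n\psi_n(x)=\rho_0(x)\leq2 .
\end{equation}

Choose a nonincreasing $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,\delta/2]$ and $\chi=0$ on $[\delta,\infty)$, and put
\begin{equation}\label{defk}
\kappa_n=\chi(\rho_n)-\chi(\rho_{n-1})=-\psi_n\int_0^1\chi'(\rho_n+s\psi_n)\,ds .
\end{equation}
These functions are nonnegative on $B_1$, and $\chi(\rho_0)=0$. Each point of $B_1$ has a neighbourhood in $B_1$ on which some $\rho_n$ is less than $\delta/2$, and then so are all the later ones. Hence $\{\kappa_n\}$ is a locally finite partition of unity on $B_1$.

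To prove (1), note that $\rho_n(x)\leq\delta$ on the support in question. Let $m>n$ and $y=\frac12(x+S_mx)$. Then $S_ny=S_nx$ and $P(y)\leq2$, so \eqref{S} gives
\[
P(x)-\delta\leq P(S_nx)=P(S_ny)\leq P(y)+\delta,\qquad P(S_mx)\leq P(x)+\delta .
\]
Therefore $P(x)+P(S_mx)-2P(y)\leq5\delta$. Applying \eqref{convex} at $y$ with $h=\frac12R_mx$, we find
\[
\|R_mx\|^p\leq2^{2p-2}\cdot5\delta\leq4^{-p}.
\]

For $j=0$, (2) says that the $\kappa_n$ sum to at most $1$. For $j\geq1$ we may take $\|h\|=1$. The polynomial $t\mapsto\psi_n(x+th)$ has degree at most $p$ and is nonnegative on $[-\frac12,\frac12]$. All norms on the polynomials of degree at most $p$ in one variable are equivalent, so
\[
|\partial_h^i\psi_n(x)|\leq c_p\int_{-1/2}^{1/2}\psi_n(x+th)\,dt\qquad(i\geq0).
\]
Summing and using \eqref{sum}, we get
\begin{equation}\label{l1}
\sum_n|\partial_h^i\psi_n(x)|\leq2c_p .
\end{equation}
On the same segment the polynomials $\rho_n+s\psi_n$ take values in $[0,2]$. Hence the integral in \eqref{defk} has its derivatives at $x$ in the direction $h$, up to order $k$, bounded in terms of $p$ and $k$ alone. Now (2) follows from \eqref{l1} and the Leibniz rule. $\square$

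\subsection{The functions $\theta_n$}

Lemma \ref{kappa} halves the tail. We now apply it repeatedly, at dyadic scales. Because the $\kappa_n$ are nonnegative with sum $1$, the derivative bounds from the different scales are added rather than multiplied, and they form a geometric series.

\begin{lemma}\label{theta}
For every $\tau\in(0,1)$ there is a locally finite partition of unity $\{\theta_n\}$ on the open unit ball $B_1$ of $X$, consisting of elementary functions, with the following properties.
\begin{enumerate}
\item For each $n$ there is a finite set $A_n\subset B_1$ with $\supp\theta_n\subset\bigcup_{a\in A_n}B_\tau(a)$.
\item If $x\in B_1$, $\|h\|\leq1$ and $0\leq j\leq k$, then $\sum_n|\partial_h^j\theta_n(x)|\leq(9K/\tau)^j$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} For $J=0,1,\dots$ we construct a locally finite elementary partition of unity $\{\theta_m^J\}_{m\geq0}$ on the ball $B_{1/2}$ of $Z$, such that
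\begin{gather}
\|R_mx\|\leq2^{-J-1}\qquad(x\in\supp\theta_m^J),\label{ind1}\\
\sum_m|\partial_h^j\theta_m^J(x)|\leq(3K2^J)^j\qquad(\|h\|\leq1,\ 0\leq j\leq k).\label{ind2}
\end{gather}
Take $\theta_0^0=1$, and $\theta_m^0=0$ for $m\geq1$. Given the partition of index $J$, set
\[
\theta_l^{J+1}(x)=\sum_{m+n+1=l}\theta_m^J(x)\,\kappa_n(2^JR_mx),
\]
where $m\geq0$ and $n\geq1$.

Near a given $x$, only the finitely many $m$ with $x\in\supp\theta_m^J$ contribute. For these $\|2^JR_mx\|\leq1/2$, so Lemma \ref{kappa} applies. In particular $\{\theta_l^{J+1}\}$ is again a locally finite elementary partition of unity.

If $x$ lies in the support of the term $(m,n)$, then $2^JR_mx\in\supp(\kappa_n|_{B_1})$. Since $l>m$ and $l>n$, Lemma \ref{kappa}(1) gives
\[
2^J\|R_lx\|=\|R_l(2^JR_mx)\|\leq1/4,
\]
which is \eqref{ind1} for $J+1$. Also $\|2^JR_mh\|\leq3\cdot2^J$. So the Leibniz rule, \eqref{ind2} and Lemma \ref{kappa}(2) give
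\[
\sum_l|\partial_h^j\theta_l^{J+1}(x)|\leq\sum_{i=0}^j\binom ji(3K2^J)^i(3K2^J)^{j-i}=(3K2^{J+1})^j .
\]
This completes the induction.

Now choose $J$ with $\tau/6<2^{-J}\leq\tau/3$, and put $\theta_n(x)=\theta_n^J(x/2)$ for $x\in X$, $\|x\|<1$. Then (2) follows from \eqref{ind2}. By \eqref{ind1}, $\|x-S_nx\|\leq\tau/3$ on $\supp\theta_n$. As $S_n$ has finite rank, $\supp\theta_n$ is a finite union of sets of diameter less than $\tau$. Choosing a point in each nonempty one gives (1). $\square$

\subsection{The functions $g_A$}

From now on all balls are in $X$. Hypotheses (a) and (b) of Theorem \ref{main} enter only through the next lemma. The envelope used in case (b) is of the kind used by Azagra and Mudarra \cite{AM} to extend $1$-jets. Here it is formed on a finite dimensional quotient.

\begin{lemma}\label{local}
Assume (a) or (b). Let $f:B_4\to Y$ be $C^{k-1}$ with $\Lip(f^{(k-1)})\leq1$, let $0<\tau\leq1/4$, and let $A\subset B_1$ be finite. Then there is an elementary $g_A:B_{3/2}\to Y$ such that
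\begin{enumerate}
\item $\|g_A^{(k)}\|\leq C$ on $B_{3/2}$;
\item $\|g_A-f\|\leq C\tau^k$ on $B_{2\tau}(a)$, for every $a\in A$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} We may assume $A\neq\emptyset$. Let $T_a$ be the Taylor polynomial of $f$ at $a$ of degree $k-1$, so that
\begin{equation}\label{taylor}
\|f(x)-T_a(x)\|\leq\|x-a\|^k/k!\qquad(x\in B_4).
\end{equation}

\textbf{Case (a).} Closed balls of $X$ are compact and metrizable in the weak topology. By hypothesis, then, each $T_a$ is uniformly weak-to-norm continuous on bounded sets. Since $S_m^*\to I$ strongly, $S_mx-x\to0$ weakly, uniformly for $x\in B_{3/2}$. Hence $T_a\circ S_m\to T_a$ uniformly on $B_{3/2}$. We can therefore fix $m$, and then $\eta\in(0,\tau)$, so that
\[
\|S_ma-a\|\leq\tau,\qquad\|T_a(S_mx+y)-T_a(x)\|\leq\tau^k
\]
whenever $a\in A$, $x\in B_{3/2}$ and $\|y\|\leq\eta$.

Let $\mu$ be a smooth probability density on the finite dimensional space $S_mX$, supported in $B_\eta$, and put
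\[
g_A(x)=\int_{S_mX}f(S_mx+y)\,\mu(y)\,dy\qquad(x\in B_{3/2}).
\]
This is a smooth function of $S_mx$, so it is elementary, and $\|g_A^{(k)}\|\leq2^k$. If $x\in B_{2\tau}(a)$ and $\|y\|\leq\eta$, then $\|S_mx+y-a\|\leq6\tau$. Using \eqref{taylor} at $S_mx+y$ and at $x$, we get
\[
\|g_A(x)-f(x)\|\leq(6^k+1+2^k)\tau^k.
\]

\textbf{Case (b).} Consider the functionals $f'(a)$, $a\in A$, together with one norming functional for each nonzero difference $a-b$, $a,b\in A$. Let $N$ be their common kernel, and let $|x|=\operatorname{dist}(x,N)$ be the norm of the finite dimensional space $E=X/N$. We use the same letter for a vector and its class.

The affine functions $T_a$ are defined on $E$, and $|a-b|=\|a-b\|$ for $a,b\in A$. Taking infima over representatives of $x$ and $h$ shows that \eqref{smooth} holds for $|\cdot|$ with the same $M$. For $x\in E$,
\begin{align*}
T_a(x)-T_b(x)&=f(a)-T_b(a)+(f'(a)-f'(b))(x-a)\\
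&\leq\tfrac12|a-b|^2+|a-b|\,|x-a|\\
&\leq3|x-a|^2+3|x-b|^2 .
\end{align*}
Consequently the functions
\[
u(x)=\max_{a\in A}\bigl(T_a(x)-3|x-a|^2\bigr),\qquad
v(x)=\min_{b\in A}\bigl(T_b(x)+3|x-b|^2\bigr)
\]
satisfy $u\leq v$. Write $\Delta_hw(x)=w(x+h)+w(x-h)-2w(x)$. Then $\Delta_hu\geq-3M|h|^2$ and $\Delta_hv\leq3M|h|^2$.

Let $\mathcal W$ be the family of lower semicontinuous functions $w:E\to\R$ with $w\leq v$ and $\Delta_hw\geq-3M|h|^2$ for all $h$. It contains $u$, and it contains its own pointwise supremum, which we now call $w$. For fixed $h$, the function
\[
x\mapsto\tfrac12\bigl(w(x+h)+w(x-h)-3M|h|^2\bigr)
\]
lies below $v$, by the bound on $\Delta_hv$. It therefore belongs to $\mathcal W$, and so lies below $w$. Together with $u\leq w\leq v$, this shows that
\[
|\Delta_hw|\leq3M|h|^2,\qquad|w(x)-T_a(x)|\leq3|x-a|^2\quad(a\in A).
\]

Convolve $w$ with an even smooth probability density on $E$ supported in $\{|y|\leq\tau\}$, and let $g_A$ be the result, regarded as a function on $X$. It is elementary and $|\partial_h^2g_A|\leq3M\|h\|^2$, which gives (1). On $B_{2\tau}(a)$ we have $|g_A-T_a|\leq27\tau^2$, and (2) follows from \eqref{taylor}. $\square$

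\subsection{An elementary approximation with bounded $k$-th derivative}

\begin{lemma}\label{bounded}
Assume (a) or (b). There is $C_0$, depending only on $Z$ and $k$, such that the following holds. If $f:B_{8r}(x_0)\to Y$ is $C^{k-1}$ with $\Lip(f^{(k-1)})\leq L$, and $\eta>0$, then there is a map $g:B_{2r}(x_0)\to Y$ with
\[
\|g^{(j)}-f^{(j)}\|\leq\eta\quad(0\leq j<k),\qquad\|g^{(k)}\|\leq C_0L .
\]
If $L>0$, the map $g$ can be taken to be elementary.
\end{lemma}

\noindent\textbf{Proof.} If $L=0$, take $g=f$. Otherwise, by translating and rescaling, we may suppose that $x_0=0$, $r=1/2$ and $L=1$. Let $0<\tau\leq1/4$. Take $\theta_n$ and $A_n$ from Lemma \ref{theta}, and $g_n=g_{A_n}$ from Lemma \ref{local}. Then
\[
g=\sum_n\theta_ng_n
\]
is elementary on $B_1$.

Fix $x\in B_1$ and $\|h\|\leq1$, and let $T$ be the Taylor polynomial of $f$ at $x$ of degree $k-1$. Suppose that $x\in\supp\theta_n$. For $|t|\leq\tau$ the point $x+th$ lies in $B_{2\tau}(a)$ for some $a\in A_n$. So on $[-\tau,\tau]$ the map $t\mapsto(g_n-f)(x+th)$ is bounded by $C\tau^k$, and its derivative of order $k-1$ is $C$-Lipschitz. Its Taylor polynomial at $0$ of degree $k-1$ is then also bounded by $C\tau^k$ there. Estimating the coefficients of this polynomial, and using Lemma \ref{local}(1) for $i=k$, we obtain
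\[
\|\partial_h^i(g_n-T)(x)\|\leq C\tau^{k-i}\qquad(0\leq i\leq k).
\]
Since $g-T=\sum_n\theta_n(g_n-T)$, Lemma \ref{theta}(2) gives, for $0\leq j\leq k$,
\[
\|\partial_h^j(g-T)(x)\|\leq\sum_{i=0}^j\binom ji\Bigl(\frac{9K}{\tau}\Bigr)^{j-i}C\tau^{k-i}=C(1+9K)^j\tau^{k-j}.
\]
For $j=k$ this bounds $g^{(k)}(x)$ independently of $\tau$. For $j<k$ it bounds $g^{(j)}(x)-f^{(j)}(x)$, and we take $\tau$ small. $\square$

\subsection{The functions $\varphi_i$ and analytic approximation}

Let $U\subset X$ be open. Suppose that to each $x\in U$ we have assigned a radius $r(x)>0$ with $B_{8r(x)}(x)\subset U$. By separability there are points $x_i$, with radii $r_i=r(x_i)$, such that the balls $B_{r_i/2}(x_i)$ cover $U$. Fix $\beta\in C^\infty(\R,[0,1])$ with $\beta=1$ on $(-\infty,1/2]$ and $\beta=0$ on $[1,\infty)$, and put
\begin{equation}\label{phi}
P_i(x)=r_i^{-p}P(x-x_i),\qquad\varphi_i=\beta(P_i)\prod_{l<i}\bigl(1-\beta(P_l)\bigr).
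\end{equation}
The $\varphi_i$ form a locally finite elementary partition of unity on $U$. Each of them vanishes off $B_{r_i}(x_i)$ and has bounded derivatives of every order.

For a $C^k$ map $u$ write
\[
|u|_x=\sum_{j=0}^k\frac{\|u^{(j)}(x)\|}{j!}.
\]
This is continuous in $x$, and the Leibniz rule gives $|uv|_x\leq|u|_x|v|_x$.

The next lemma uses Kurzweil's Gaussian integrals \cite{K}. Its first order version, including the passage to fine approximation by means of a positive weight, appears in \cite{Wa}.

\begin{lemma}\label{analytic}
Let $W$ be a Banach space, let $u:U\to W$ be elementary, and let $\varepsilon:U\to(0,\infty)$ be continuous. Then there is an analytic $g:U\to W$ with $|g-u|_x<\varepsilon(x)$ on $U$.
\end{lemma}

\noindent\textbf{Proof.} Put $\omega(x)=(1+\|x\|)^{pk}$. We first find an analytic $G$ with
\begin{equation}\label{crude}
|G-u|_x\leq\omega(x)\qquad(x\in U).
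\end{equation}

Choose the radii in \eqref{phi} so that $u$ has a single elementary representation on each $B_{r_n}(x_n)$. List the polynomials in these representations, together with all the $P_n$, as $q_1,q_2,\dots$. Multiplying them by positive constants, we may assume that $|\widetilde q_i(z)|\leq2^{-i}(1+\|z\|)^p$ on $\widetilde X$. Then $z\mapsto(\widetilde q_i(z))_i$ is continuous from $\widetilde X$ to complex $\ell_2$. Write $P_l=c_lq_{i(l)}$ with $c_l>0$.

The $q_i$ are bounded on $B_{r_n}(x_n)$. So by \eqref{phi}, after inserting a cut-off function, we can write $\varphi_nu$, extended by zero to $X$, as
\[
\varphi_nu=\Phi_n(q_1,\dots,q_{m_n}).
\]
Here $m_n\geq i(l)$ for $l\leq n$, the map $\Phi_n:\R^{m_n}\to W$ is smooth with compact support, and
\begin{equation}\label{support}
c_lt_{i(l)}\geq1/2\qquad(t\in\supp\Phi_n,\ l<n).
\end{equation}
Define holomorphic maps on $\widetilde X$ by
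\[
G_n(z)=\Bigl(\frac{\lambda_n}{\pi}\Bigr)^{m_n/2}\int_{\R^{m_n}}\Phi_n(t)\exp\Bigl(-\lambda_n\sum_{i\leq m_n}(\widetilde q_i(z)-t_i)^2\Bigr)dt .
\]
The Gaussian means of $\Phi_n$ converge to $\Phi_n$ uniformly, along with each derivative. By the chain rule we can therefore take $\lambda_n$ so large that
\[
|G_n-\varphi_nu|_x\leq2^{-n}\omega(x)\quad(x\in X),\qquad
\Bigl(\frac{\lambda_n}{\pi}\Bigr)^{m_n/2}e^{-\lambda_n/n}\int\|\Phi_n\|\leq2^{-n}.
\]

Let $x\in U$. For some $l$ we have $P_l(x)<1/2$, that is,
\[
d=\frac1{2c_l}-q_{i(l)}(x)>0.
\]
On a neighbourhood $\widetilde V$ of $x$ in $\widetilde X$ we have $\sum_i|\widetilde q_i(z)-q_i(x)|^2<(d/4)^2$. For $z\in\widetilde V$, $n>l$ and $t\in\supp\Phi_n$, it follows from \eqref{support} that
\[
\operatorname{Re}\sum_{i\leq m_n}(\widetilde q_i(z)-t_i)^2\geq(3d/4)^2-(d/4)^2=d^2/2 .
\]
Hence $\|G_n\|\leq2^{-n}$ on $\widetilde V$ once $n>\max\{l,2/d^2\}$. The series $G=\sum_nG_n$ thus converges uniformly on $\widetilde V$. So $G$ is analytic on $U$ and may be differentiated term by term, which gives \eqref{crude}.

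Now let
\[
\eta(x)=\frac{\min\{1,\varepsilon(x)\}}{4\,\omega(x)(1+|u|_x)}.
\]
Take a new partition \eqref{phi} such that $\eta$ has a positive lower bound on each $B_{2r_i}(x_i)$. If the numbers $b_i>0$ are small enough, then $v=\sum_ib_i\varphi_i$ is a positive elementary function with $|v|_x\leq\eta(x)$. Applying \eqref{crude} to $u/v$ and to $1/v$, we get analytic maps
\[
F=u/v+e_1,\qquad H=1/v+e_2,\qquad|e_1|_x,\ |e_2|_x\leq\omega(x).
\]
Since $|ve_2|_x\leq1/4$, the function $H$ is positive. The function $w=1/(1+ve_2)$ satisfies $w=1-ve_2w$, whence $|w|_x\leq2$. So $g=F/H$ is analytic, $g-u=vw(e_1-e_2u)$, and
\[
|g-u|_x\leq2\eta(x)\,\omega(x)(1+|u|_x)<\varepsilon(x).\quad\square
\]

\subsection{The approximating function $g$}

\mbox{}

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.} Since $\varepsilon$ and $f^{(k)}$ are continuous, we can choose the radii in \eqref{phi} so that, with $\varepsilon_i=\varepsilon(x_i)/2$ and $L_i=\varepsilon_i/(4C_0+4)$,
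\[
\varepsilon(x)>\varepsilon_i,\qquad\|f^{(k)}(x)-f^{(k)}(x_i)\|\leq L_i\qquad(x\in B_{8r_i}(x_i)).
\]
Let $T_i$ be the Taylor polynomial of $f$ at $x_i$ of degree $k$. Then $(f-T_i)^{(k-1)}$ is $L_i$-Lipschitz on $B_{8r_i}(x_i)$. For any $\eta_i>0$, Lemma \ref{bounded} gives an elementary $u_i$ on $B_{2r_i}(x_i)$ such that $e_i=T_i+u_i-f$ satisfies
\[
\|e_i^{(j)}\|\leq\eta_i\quad(j<k),\qquad\|e_i^{(k)}\|\leq(C_0+1)L_i=\varepsilon_i/4 .
\]

Put $g_0=\sum_i\varphi_i(T_i+u_i)$, so that $g_0-f=\sum_i\varphi_ie_i$. Expand $(\varphi_ie_i)^{(j)}$, $j\leq k$, by the Leibniz rule. Apart from the term $\varphi_ie_i^{(k)}$, which occurs for $j=k$, every term contains a derivative of $e_i$ of order less than $k$. As $\varphi_i$ has bounded derivatives, we can choose $\eta_i$ so that these other terms have total norm at most $2^{-i-2}\varepsilon_i$. Summing over those $i$ with $x\in\supp\varphi_i$, we get
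\begin{equation}\label{g0}
\|g_0^{(j)}(x)-f^{(j)}(x)\|\leq\sum_i\Bigl(\frac{\varphi_i(x)}4+2^{-i-2}\Bigr)\varepsilon(x)\leq\frac{\varepsilon(x)}2\qquad(j\leq k).
\end{equation}

The polynomials $T_i$ need not be elementary, so we treat them as vectors, as is done for $k=1$ in \cite{Wa}. Let $\mathcal P$ be the Banach space of polynomials from $X$ to $Y$ of degree at most $k$. Let $\mathcal E(x):\mathcal P\to Y$ be evaluation at $x$; then $\mathcal E$ is an operator valued polynomial on $X$. The maps
\[
\Lambda=\sum_i\varphi_iT_i:U\to\mathcal P,\qquad u=\sum_i\varphi_iu_i:U\to Y
\]
are elementary, and $g_0=\mathcal E\Lambda+u$. By Lemma \ref{analytic} there are analytic $\Lambda_1$ and $v$ with
\[
|\mathcal E|_x\,|\Lambda_1-\Lambda|_x+|v-u|_x<\frac{\varepsilon(x)}{2\,k!}.
\]
The map $g=\mathcal E\Lambda_1+v$ is analytic, and $\|g^{(j)}-g_0^{(j)}\|<\varepsilon/2$ for $j\leq k$. With \eqref{g0}, this proves the theorem. $\square$

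\medskip

\noindent\textbf{Proof of Theorem \ref{lip}.} If $L=0$, then $f$ is locally a polynomial and we take $g=f$. Let $L>0$. Choose the radii in \eqref{phi} so that $\varepsilon>\varepsilon_i=\varepsilon(x_i)/2$ on $B_{8r_i}(x_i)$. Apply Lemma \ref{bounded} to $f$ on each of these balls, with error $\eta_i$, to obtain elementary maps $u_i$. Put $g_0=\sum_i\varphi_iu_i$.

Fix $x\in U$, and let $T$ be the Taylor polynomial of $f$ at $x$ of degree $k-1$. Differentiate the identity
\[
g_0-T=\sum_i\varphi_i(u_i-T)
\]
at $x$. The terms $\varphi_i(x)u_i^{(k)}(x)$ have total norm at most $C_0L$. Every other term contains a factor $u_i^{(j)}(x)-f^{(j)}(x)$ with $j<k$. With $\eta_i$ chosen as in the preceding proof, independently of $x$, we get
\[
\|g_0^{(j)}-f^{(j)}\|\leq\varepsilon/4\quad(j<k),\qquad\|g_0^{(k)}\|\leq C_0L+\varepsilon/4 .
\]
It remains to apply Lemma \ref{analytic} to $g_0$. $\square$

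\medskip

\noindent\textbf{Proof of Theorem \ref{odd}.} On $X=Z=\ell_p$ the function $P(x)=\sum_n|x_n|^p$ is $C^r$, and its derivatives up to order $r$ are bounded on bounded sets \cite{BF}. We repeat the construction of $g_0$ in the proof of Theorem \ref{main}, reading ``of class $C^r$'' for ``elementary'' and taking for $S_n$ the basis projections.

Only the proof of Lemma \ref{kappa} changes. We now have
\[
\rho_n(x)=\|R_nx\|^p+\delta2^{-n},\qquad\psi_n(x)=|x_n|^p+\delta2^{-n},
\]
so that \eqref{sum} and part (1) are immediate. For $1\leq i\leq k<p$ and $\|x\|,\|h\|\leq1$, H\"older's inequality gives
\[
\sum_n|\partial_h^i\psi_n(x)|\leq p^i\sum_n|x_n|^{p-i}|h_n|^i\leq p^i .
\]
This replaces \eqref{l1}. The same estimate bounds $\partial_h^i(\rho_n+s\psi_n)(x)$, and part (2) follows.

Real polynomials of degree less than $k$ on $\ell_p$ are sequentially weakly continuous, so case (a) of Lemma \ref{local} applies. Lemmas \ref{theta} and \ref{bounded} are unchanged. The resulting $g_0$ is of class $C^r$ and satisfies \eqref{g0}. $\square$

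\end{document}
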